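\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Spectral measures with arbitrary supports and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Riesz product turns any non-atomic probability measure with compact support in $\R^d$ into a spectral measure with the same support and the same local dimensions at every point. We construct spectral measures with all possible triples of Fourier, Hausdorff and packing dimensions. When the support is prescribed, we prove that two thirds of the Fourier dimension can always be retained, and that the constant $2/3$ is best possible.
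\end{abstract}

\maketitle

\section{\bf Introduction}

Given a probability measure $\nu$ with compact support in $\R^d$ and positive trigonometric polynomials $g_0,g_1,\ldots$, we call the weak limit
\[
\mu:=\lim_{i\to\infty} g_0g_1\cdots g_i\,\nu,
\]
when it exists, a {\em Riesz product measure over $\nu$}. Put $e_\xi(x):=e^{2\pi i\xi\cdot x}$ and $\hat\mu(\xi):=\int\overline{e_\xi}\,d\mu$. We write $|\xi|$ for the maximum norm, $\br{\xi}:=1+|\xi|$, and $B(x,r)$ for a closed Euclidean ball. The {\em Hausdorff, packing and Fourier dimensions} of a probability measure $\mu$ are
\begin{gather*}
\dim_H\mu:=\inf_{\mu(A)=1}\dim_HA,\qquad \dim_P\mu:=\inf_{\mu(A)=1}\dim_PA,\\
\dim_F\mu:=\sup\big\{\kappa\in[0,d]:\ \sup_\xi\br{\xi}^{\kappa/2}|\hat\mu(\xi)|<\infty\big\}.
\end{gather*}
They satisfy $\dim_F\mu\le\dim_H\mu\le\dim_P\mu$. For a compact set $E$, $\dim_FE$ is the supremum of $\dim_F\mu$ over the probability measures on $E$, and $E$ is a {\em Salem set} if $\dim_FE=\dim_HE$. See \cite{Fal,Mat} for background.

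A compactly supported probability measure $\mu$ is {\em spectral}, with {\em spectrum} $\Lambda$, if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. It has a {\em Fourier frame} if $\sum_{\lambda\in\Lambda}|\widehat{f\mu}(\lambda)|^2$ is comparable to $\|f\|_{L^2(\mu)}^2$ for some countable $\Lambda$. Singular continuous spectral measures go back to Jorgensen and Pedersen \cite{JP}. Dai and Sun \cite{DS} proved that every number in $[0,1]$ is the Hausdorff dimension of a spectral measure on the line. Wu and Wu \cite{WW} prescribed the lower, Hausdorff, packing and Assouad dimensions simultaneously, and Li \cite{Li} treated Hausdorff and packing dimensions in $\R^d$. Recently Lai, Shi and Xie \cite{LSX}, and Fu, Wang and Zhu \cite{FWZ}, constructed spectral measures with $\dim_F\mu=\dim_H\supp\mu=s$ for every $0<s\le d$. All these measures are infinite convolutions, and they live on Cantor sets designed for the purpose. Our first theorem shows that the support, and the scaling of the measure at each of its points, may be {\bf arbitrary}.

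\begin{theo}\label{main1}
Let $\nu$ be a non-atomic probability measure with compact support $E\subset\R^d$, and let $\psi:(0,\infty)\to[2,\infty)$ be non-increasing with $\psi(r)\to\infty$ as $r\to0$. Then there is a singular continuous spectral measure $\mu$ with support $E$ such that $W(x,r):=\mu(B(x,r))/\nu(B(x,r))$ satisfies
\begin{equation}\label{ball1}
1/\psi(r)\le W(x,r)\le\psi(r),\qquad x\in E,\ r>0,
\end{equation}
and, for every $\epsilon>0$,
\begin{equation}\label{ball2}
\Big|\log\frac{W(x,r')}{W(x,r)}\Big|\le \epsilon\log\frac r{r'}+C_\epsilon,\qquad x\in E,\ 0<r'<r.
\end{equation}
\end{theo}

Take $\psi(r)=\log(9+1/r)$. Then $\mu$ and $\nu$ have the same upper and lower local dimensions at every point by \eqref{ball1}, and the same Assouad and lower dimensions by \eqref{ball2}. For example, the middle-third Cantor set is the support of a spectral measure with local dimension $\log2/\log3$ everywhere. The sphere $S^{d-1}$, $d\ge2$, is the support of one with local dimension $d-1$ everywhere.

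The function $\psi$ cannot be replaced by a constant. Otherwise $d\mu/d\nu$ would be bounded above and below, and $\nu$ would have a Fourier frame. This is false for the middle-third Cantor measure \cite{DLT,FSW} and for the surface measure of the sphere \cite{ILLW}.

Every perfect compact set is the support of a non-atomic probability measure. This fact and Frostman's lemma give the following.

\begin{coro}
A nonempty compact set $E\subset\R^d$ is the support of a non-atomic spectral measure if and only if it has no isolated point. For every nonempty compact set $E$,
\[
\dim_HE=\sup\{\dim_H\mu:\ \mu\ \text{is spectral and}\ \supp\mu\subset E\}.
\]
\end{coro}

Theorem \ref{main1} says nothing about Fourier decay. Next we show that, if we may choose the support, spectrality imposes no restriction on the three dimensions.

\begin{theo}\label{main2}
For all $0\le\beta\le\alpha\le\gamma\le d$ there is a singular continuous spectral measure $\mu$ on $\R^d$ with
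\[
\dim_F\mu=\beta,\qquad \dim_H\mu=\dim_H\supp\mu=\alpha,\qquad \dim_P\mu=\dim_P\supp\mu=\gamma.
\]
\end{theo}

The case $\beta=\alpha$ gives spectral Salem measures as in \cite{LSX,FWZ}, now with any packing dimension in $[\alpha,d]$. Our construction, unlike theirs, is not explicit.

In view of these two theorems, one may hope to keep both the support and the Fourier dimension of a given measure. This is impossible in general, and we determine the exact loss.

\begin{theo}\label{main3}
{\rm(i)} For every compactly supported probability measure $\nu$ on $\R^d$ with $\dim_F\nu>0$, there is a spectral measure $\mu$ with
\[
\supp\mu=\supp\nu\quad\text{and}\quad\dim_F\mu\ge\tfrac23\dim_F\nu.
\]
{\rm(ii)} For every $0<\beta\le d$ there is a compact Salem set $E\subset\R^d$ of dimension $\beta$ such that every probability measure on $E$ with a Fourier frame, and in particular every spectral measure on $E$, has Fourier dimension at most $2\beta/3$.
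\end{theo}

\section{Orthogonal sets of Riesz product measures}

In this section we construct a measure and its spectrum at the same time, and we prove Theorem \ref{main1}. The construction rests on a familiar property of Riesz products. If $\omega$ is a suitable high frequency, then multiplying a measure by $1+\mathrm{Re}(f\overline{e_\omega})$ hardly changes its low frequencies, but makes $e_\omega$ correlate with $f$. We take for $f$ a function that the current orthogonal set misses.

After a similarity, we may assume that $E=\supp\nu\subset[1/4,3/4]^d$. Trigonometric polynomials have integer frequencies, and their degree is the largest norm of a frequency. They are dense in $C(E)$. The norms $\|\cdot\|_p$ refer to Lebesgue measure on a torus. Let $\M$ be the set of probability measures $w\nu$, where $w$ is a strictly positive trigonometric polynomial. Given $\omega_1,\ldots,\omega_k\in\Z^d$, put
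\[
\Phi(x):=(\omega_1\cdot x,\ldots,\omega_k\cdot x)\in\T^k,\qquad n\omega:=n_1\omega_1+\cdots+n_k\omega_k\quad(n\in\Z^k).
\]

Let $\sigma\in\M$ and $N\ge1$, and let $f$ be a trigonometric polynomial of degree at most $N$ with $|f|\le1/2$. An {\em $(N,f)$-step from $\sigma$} consists of the following.
\begin{itemize}
\item[(i)] Vectors $\omega_1,\ldots,\omega_k\in\Z^d$, a finite set $S\subset\Z^k$ with $(S+S)\cap(S\cup\{0\})=\emptyset$, and a finite symmetric set $D\subset\Z^k$ containing $0$ and all sums of at most three elements of $S\cup(-S)$.
\item[(ii)] A measure $\sigma'=w\sigma$, where $w$ is a trigonometric polynomial with $0<w\le3/2$, such that
\begin{equation}\label{indep}
\int F\,\overline{e_{n\omega}}\,d\sigma'=\delta_{n0}\int F\,d\sigma\qquad\text{whenever } n\in D \text{ and }\deg F\le2N.
\end{equation}
\item[(iii)] A nonzero trigonometric polynomial $Z$ on $\T^k$ with frequencies in $S$ and $|Z|\le1$.
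\end{itemize}
The {\em outcome} of the step is
\[
\sigma^+:=\big(1+\mathrm{Re}(f\,\overline{Z\circ\Phi})\big)\sigma',
\]
and its {\em new frequencies} are $n\omega$, $n\in S$. We call the step {\em two-sided} if $w\ge1/2$. Thus $d\sigma^+/d\sigma\le9/4$ always, and $d\sigma^+/d\sigma\ge1/4$ for a two-sided step.

\begin{lemm}\label{step.lem}
We have $\sigma^+\in\M$ and $\widehat{\sigma^+}(\xi)=\hat\sigma(\xi)$ for $\xi\in\Z^d$, $|\xi|\le N$. The new frequencies have norm larger than $2N$, and their exponentials are orthonormal in $L^2(\sigma')$ and in $L^2(\sigma^+)$. Moreover,
\begin{equation}\label{corr}
\br{F,e_{n\omega}}_{\sigma^+}=\tfrac12\hat Z(n)\br{F,f}_\sigma\qquad\text{for } n\in S,\ \deg F\le N.
\end{equation}
\end{lemm}

\begin{proof}
Let $\deg F\le N$ and let $n$ be a sum of at most two elements of $S\cup(-S)$. By \eqref{indep},
\[
\int F\,\overline{e_{n\omega}}\,d\sigma^+=\delta_{n0}\int F\,d\sigma+\tfrac12\overline{\hat Z(-n)}\int Ff\,d\sigma+\tfrac12\hat Z(n)\int F\bar f\,d\sigma .
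\]
If $n\in S-S$, in particular if $n=0$, then $\pm n\notin S$ and only the first term remains. If $n\in S$, only the last term remains. Orthonormality in $L^2(\sigma')$ is \eqref{indep} with $F=1$. Finally, if $n\in S$ and $|n\omega|\le2N$, then $F=e_{n\omega}$ contradicts \eqref{indep}.
\end{proof}

All our spectral measures come from the next theorem.

\begin{theo}\label{general.tm}
Assume that for each $p\ge1$ we are given a constant $c_p>0$ and, for all $\sigma,N,f$ as above, an $(N,f)$-step from $\sigma$ with $\|Z\|_2^2\ge c_p$, called the step of type $p$. Then there are integers $N_0<N_1<\cdots$, types $p_0\le p_1\le\cdots$ tending to infinity, and measures $\mu_0=\nu,\mu_1,\ldots$ with the following properties.
\begin{itemize}
\item[(a)] $\mu_{i+1}$ is the outcome of an $(N_i,f_i)$-step of type $p_i$ from $\mu_i$, for some $f_i$. Its new frequencies satisfy $2N_i<|\lambda|\le N_{i+1}/2$.
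\item[(b)] $\mu_i$ converges weakly to a singular continuous spectral measure $\mu$ with support $E$. A spectrum $\Lambda$ consists of $0$ and all the new frequencies.
\end{itemize}
If all steps are two-sided and $\psi$ is as in Theorem \ref{main1}, then \eqref{ball1} and \eqref{ball2} can be achieved as well.
\end{theo}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ list $\Z^d$, with each point repeated infinitely often. We start with $\mu_0=\nu$ and $\Lambda_0=\{0\}$, and proceed in rounds. Round $p$ consists of finitely many steps of type $p$, at least one. The set $\Lambda_{i+1}$ is $\Lambda_i$ together with the new frequencies of step $i$.

{\em Choice of $N_i$.} Write $\mu_i=w_i\nu$, and fix any admissible $\psi$ if none is given. Choose $r_i>0$ so that $r_i\le r_{i-1}/(i+1)$ if $i\ge1$, $\psi(r_i)\ge4^{i+2}$, and $w_i$ varies by a factor at most $2$ on every ball of radius $r_i$.

Balls form a Vapnik--Chervonenkis class, so their indicator functions form a totally bounded subset of $L^1(\mu_i)$ \cite{Dud}. Hence they are approximated in $L^1(\mu_i)$, uniformly, by trigonometric polynomials of degree at most $N$ as $N\to\infty$. For any $(N,f)$-step from $\mu_i$, the function $d\mu_{i+1}/d\mu_i-1$ is bounded by $2$ and is orthogonal to those polynomials in $L^2(\mu_i)$. Also $\inf_{x\in E}\mu_i(B(x,r_i))>0$. So we can choose $N_i>N_{i-1}$ so large that every $(N_i,f)$-step gives
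\begin{equation}\label{stable}
\Big|\log\frac{\mu_{i+1}(B(x,r))}{\mu_i(B(x,r))}\Big|\le2^{-i-2},\qquad x\in E,\ r\ge r_i.
\end{equation}
In round $p$ we also require $N_i\ge2|\lambda|$ for all $\lambda\in\Lambda_i\cup\{\xi_p\}$.

{\em Round $p$.} Suppose that $\{e_\lambda\}_{\lambda\in\Lambda_i}$ is orthonormal in $L^2(\mu_i)$. Let
\[
h_i:=e_{\xi_p}-\sum_{\lambda\in\Lambda_i}\br{e_{\xi_p},e_\lambda}_{\mu_i}e_\lambda,\qquad a_i:=\|h_i\|_{L^2(\mu_i)}^2\le1,
\]
and let $A_i\ge\max(1,\|h_i\|_\infty)$. We make the step of type $p$ with $f_i=h_i/(2A_i)$. By Lemma \ref{step.lem}, the inner products among $e_{\xi_p}$ and the old exponentials do not change. Since $f_i$ is orthogonal to the old exponentials, \eqref{corr} shows that $\{e_\lambda\}_{\lambda\in\Lambda_{i+1}}$ is orthonormal in $L^2(\mu_{i+1})$. Since $\br{e_{\xi_p},f_i}_{\mu_i}=a_i/(2A_i)$, it also shows that
\[
h_{i+1}=h_i-\frac{a_i}{4A_i}\,Z\circ\Phi,\qquad a_{i+1}=a_i-\frac{a_i^2\|Z\|_2^2}{16A_i^2}\le a_i-\frac{c_pa_i^2}{16A_i^2}.
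\]
We may therefore take $A_{i+1}=A_i+1/(4A_i)$, and then $A_{i+1}^2\le A_i^2+1$. If the round went on for ever, $\sum A_i^{-2}$ would diverge, which forces $a_i\to0$. We end the round as soon as $a_{i+1}<1/p$.

{\em The limit.} The Fourier coefficients of norm at most $N_i$ do not change from $\mu_i$ on. Hence $\mu_i$ converges weakly to a probability measure $\mu$ on $E$, and $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal in $L^2(\mu)$. For the same reason, the last remainder of round $p$ has squared norm less than $1/p$ in $L^2(\mu)$. So every $e_\xi$, $\xi\in\Z^d$, lies in the closed span of $\{e_\lambda\}_{\lambda\in\Lambda}$, and $\Lambda$ is a spectrum.

Since $\Lambda$ is infinite, Bessel's inequality for the indicator of a point shows that $\mu$ has no atom. If $\mu$ had an absolutely continuous part, there would be a nonzero $F\in L^2(\mu)$ with $F\mu=\varphi\,dx$ and $\varphi$ bounded. Parseval's identity for $Fe_\xi$ gives $\|F\|^2_{L^2(\mu)}=\sum_{\lambda\in\Lambda}|\hat\varphi(\lambda-\xi)|^2$. For $\xi\in\Z^d$ with $|\xi|=N_i$, this is at most $\sum_{\zeta\in\Z^d,\,|\zeta|\ge N_i/2}|\hat\varphi(\zeta)|^2$ by (a), which tends to zero. This contradiction shows that $\mu$ is singular.

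{\em Balls.} Summing \eqref{stable} gives
\begin{equation}\label{stable2}
\tfrac12\mu_i(B(x,r))\le\mu(B(x,r))\le2\mu_i(B(x,r)),\qquad x\in E,\ r\ge r_i.
\end{equation}
Indeed, for fixed $x$ this follows from weak convergence for all but countably many $r$, and then from right continuity for all $r\ge r_i$. In particular $\supp\mu=E$.

Suppose that all steps are two-sided, so that $1/4\le w_{i+1}/w_i\le4$. For $r\ge r_0$ we have $1/2\le W\le2$. For $r_{i+1}\le r<r_i$, \eqref{stable2} with index $i+1$ gives
\[
4^{-i-2}\le W(x,r)\le4^{i+2}\quad\text{and}\quad \tfrac1{16}\le W(x,r)/w_i(x)\le16 .
\]
The first estimate proves \eqref{ball1}. The second proves \eqref{ball2}, because $r_{i+1}/r_i\to0$ implies that the number of $r_i$ in $[r',r]$ is at most $\epsilon\log(r/r')+C_\epsilon$.
\end{proof}

To construct steps we need the exact identity \eqref{indep}, and we obtain it from an approximate one. Given $\sigma$ and $N$, fix real trigonometric polynomials $F_1=1,F_2,\ldots,F_L$ that form an orthonormal basis of the subspace of $L^2(\sigma)$ spanned by $e_\zeta$, $\zeta\in\Z^d$, $|\zeta|\le2N$. Let $P_D$ be the Fourier projection on $\T^k$ onto the frequencies in $D$.

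\begin{lemm}\label{exact.lem}
Let $\sigma_0$ be a finite positive measure with $\sigma_0\ll\sigma$, and let $u_{il}$, $1\le i,l\le L$, be real trigonometric polynomials on $\T^k$ with
\begin{equation}\label{u.def}
\hat u_{il}(n)=\widehat{F_iF_l\sigma_0}(n\omega)-\delta_{il}\delta_{n0},\qquad n\in D-D.
\end{equation}
Let $\|\cdot\|\ge\|\cdot\|_\infty$ be a submultiplicative norm on trigonometric polynomials, and assume that
\[
\eta:=\|P_D\|\max\|u_{il}\|\le\Big(4\sum_l\|F_l\|_\infty\Big)^{-1}.
\]
Then there are real trigonometric polynomials $G_l$ with frequencies in $D$ such that $G:=\sum_lF_l\cdot(G_l\circ\Phi)$ satisfies $|G|\le1/2$, and $\sigma':=(1+G)\sigma_0$ satisfies \eqref{indep}. With $\tau_0:=\max\|u_{il}\|_2$,
\begin{equation}\label{G.est}
\|G_l\|\le2\eta,\qquad\|G_l\|_2\le2\tau_0,\qquad|\hat G_l(n)|\le|\hat u_{1l}(n)|+2L\tau_0^2 .
\end{equation}
\end{lemm}

\begin{proof}
It suffices to have \eqref{indep} for $F=F_1,\ldots,F_L$. By \eqref{u.def}, this is the linear system
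\[
G_l=-P_Du_{1l}-\sum_iP_D(u_{il}G_i),\qquad 1\le l\le L.
\]
Since $L\eta\le1/4$, the last term is a contraction by a factor $1/4$, both for $\max_l\|G_l\|$ and for $\max_l\|G_l\|_2$. This gives a real solution, the first two bounds in \eqref{G.est}, and $|G|\le1/2$. The third bound follows from the system and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $k=1$, $S=\{1\}$, $D=\{-3,\ldots,3\}$, $Z(y)=e^{2\pi iy}$ and $\sigma_0=\sigma$. Define $u_{il}$ by \eqref{u.def}, with no other frequencies. Then $\hat u_{il}(0)=0$. The measures $F_iF_l\sigma$ have no atoms, so Wiener's lemma shows that the mean of
\[
\sum_{i,l}\sum_{0<|n|\le6}|\widehat{F_iF_l\sigma}(n\omega)|^2
\]
over $\omega\in\Z^d$, $|\omega|\le T$, tends to zero as $T\to\infty$. For a suitable $\omega$, Lemma \ref{exact.lem} therefore applies with the norm $\sum_n|\hat u(n)|$. It gives a two-sided step with $\|Z\|_2=1$. We use this step for every type in Theorem \ref{general.tm}.
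\end{proof}

The spectrum just obtained is lacunary: it is $\{0,\lambda_0,\lambda_1,\ldots\}$ with $|\lambda_{i+1}|>4|\lambda_i|$.

\section{Fourier decay of Riesz product measures}

In this section we prove Theorems \ref{main2} and \ref{main3}. We first recall that Fourier decay forces a spectrum to be large. This is due to Iosevich, Lai, Liu and Wyman \cite{ILLW}, and we include the short proof.

\begin{lemm}\label{illw.lem}
If $\Lambda$ gives a Fourier frame for $\mu$ and $0<\kappa<\dim_F\mu$, then $\sum_{\lambda\in\Lambda}\br{\lambda}^{-\kappa}=\infty$.
\end{lemm}

\begin{proof}
The frame inequality for $e_\xi$ gives $1\le C\sum_\lambda\br{\lambda-\xi}^{-\kappa}$. Since $\kappa<d$, averaging over $|\xi|\le T$ gives $1\le C\sum_\lambda\max(T,\br{\lambda})^{-\kappa}$ for $T\ge1$. If the series converged, the right side would tend to zero as $T\to\infty$.
\end{proof}

Each step must therefore add many frequencies. It suffices to estimate Fourier transforms on $\Z^d$, because $\hat\mu(\xi)=\sum_{\zeta\in\Z^d}\hat\mu(\zeta)\hat\chi(\xi-\zeta)$ when $\chi\in C_c^\infty((0,1)^d)$ equals $1$ on $E$. We shall construct steps with
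\begin{equation}\label{decay.step}
|\widehat{\sigma^+}(\xi)-\hat\sigma(\xi)|\le2^{-N}\br{\xi}^{-\kappa/2},\qquad\xi\in\Z^d.
\end{equation}
Suppose that the steps of type $p$ satisfy \eqref{decay.step} with $\kappa=\kappa_p$, where $\kappa_p$ increases to some $\kappa_\infty\le\dim_F\nu$. Then the measure in Theorem \ref{general.tm} satisfies
\begin{equation}\label{decay.limit}
\dim_F\mu\ge\kappa_\infty .
\end{equation}
Indeed, $|\hat\mu(\xi)-\hat\mu_i(\xi)|\le\br{\xi}^{-\kappa_{p_i}/2}$ on $\Z^d$, and $\hat\mu_i$ is a finite linear combination of translates of $\hat\nu$.

For an integer $q\ge2$ and a subgroup $H$ of $(\Z/q\Z)^k$, let $\Gamma\subset\Z^k$ be the lattice of all $n$ with $n\cdot h\equiv0\pmod q$ for every $h\in H$. From now on
\begin{equation}\label{SD.def}
S:=\{n\in\Gamma:\ |n-(3q,0,\ldots,0)|<q\},\qquad D:=\{n\in\Gamma:\ |n|\le12q\}.
\end{equation}
First coordinates of elements of $S$ lie in $(2q,4q)$, so these sets satisfy requirement (i) of a step. We also use the normalized Fej\'er kernel
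\[
\phi(y):=\prod_{i=1}^k\Big(\frac{\sin\pi qy_i}{q\sin\pi y_i}\Big)^2,\qquad \hat\phi(n)=q^{-k}\prod_{i=1}^k\Big(1-\frac{|n_i|}q\Big)_+ .
\]
Its translates by $j/q$, $j\in(\Z/q\Z)^k$, sum to $1$.

\begin{lemm}\label{sign.lem}
Let $S,D$ be as in \eqref{SD.def}, let $\sigma'$ satisfy requirement {\rm(ii)} of a step, and let $T\ge N+4kq\max|\omega_i|$. Then $Z$ can be chosen so that $\|Z\|_2^2\ge2^{-k}$ and, for $\xi\in\Z^d$,
\[
|\widehat{\sigma^+}(\xi)-\widehat{\sigma'}(\xi)|\le C\sqrt{\#H\,\log(2+|\xi|)}\times
\begin{cases}q^{-k/2},&|\xi|<2T,\\[2pt] \sup_{\zeta\in\Z^d,\ |\zeta|\ge|\xi|/2}|\widehat{\sigma'}(\zeta)|,&|\xi|\ge2T.\end{cases}
\]
The constant $C$ depends only on $d$, $k$ and $f$.
\end{lemm}

\begin{proof}
For complex numbers $z_c$ indexed by the cosets $c$ of $H$, put
\[
Z(y):=e^{6\pi iqy_1}\sum_cz_c\sum_{j\in c}\phi(y-j/q).
\]
Its frequencies lie in $S$. The sum of $\prod_i(1-|n_i|/q)_+^2$ over any residue class modulo $q$ lies in $[2^{-k},1]$. So Parseval's identity on $(\Z/q\Z)^k$ gives
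\begin{equation}\label{Z.norm}
2^{-k}\,\frac{\#H}{q^k}\sum_c|z_c|^2\le\|Z\|_2^2\le\frac{\#H}{q^k}\sum_c|z_c|^2 .
\end{equation}
Write
\[
X(\xi):=\int\bar f\,(Z\circ\Phi)\,\overline{e_\xi}\,d\sigma'=\sum_{n\in S}\hat Z(n)\,\widehat{\bar f\sigma'}(\xi-n\omega)=\sum_cz_ca_c(\xi).
\]
By \eqref{Z.norm} and duality,
\[
\sum_c|a_c(\xi)|^2\le\frac{\#H}{q^k}\sum_{n\in S}\big|\widehat{\bar f\sigma'}(\xi-n\omega)\big|^2 .
\]
The last sum is at most $1$ by Bessel's inequality in $L^2(\sigma')$. For $|\xi|\ge2T$ it is at most $Cq^k\sup_{|\zeta|\ge|\xi|/2}|\widehat{\sigma'}(\zeta)|^2$.

Now let the $z_c$ be independent random signs. Then $|Z|\le1$ and $\|Z\|_2^2\ge2^{-k}$. By Hoeffding's inequality and a union bound over $\Z^d$, with positive probability $|X(\xi)|^2\le C\log(2+|\xi|)\sum_c|a_c(\xi)|^2$ for all $\xi$. The lemma follows because $\widehat{\sigma^+}(\xi)-\widehat{\sigma'}(\xi)=(X(\xi)+\overline{X(-\xi)})/2$.
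\end{proof}

For Theorem \ref{main2} we work over a measure whose Fourier transform is very small along long arithmetic progressions. The next proposition is proved in the appendix.

\begin{prop}\label{nu.prop}
Let $0<\beta\le\alpha\le\gamma\le d$. For $m\ge1$ put $R_m:=2^{2^m}$, let $q_m$ be the largest power of $2$ not exceeding $R_m^{(1-1/m)\beta/d}$, and put $K_m:=R_m/q_m$. There is a probability measure $\nu$ with support $E\subset[1/4,3/4]^d$ such that
\begin{itemize}
\item[(a)] $\dim_F\nu\ge\alpha$, $\dim_HE\le\alpha$ and $\dim_PE\le\gamma$;
\item[(b)] the sum $\sum_Q\nu(Q)^2$ over the dyadic cubes of side $r$ is at most $r^{\alpha-o(1)}$ as $r\to0$, and at most $r^{\gamma-o(1)}$ along a sequence of $r$ tending to zero;
\item[(c)] $|\hat\nu(K_mn+\zeta)|\le C|K_mn|^{-2d}$ for all large $m$ and all $n,\zeta\in\Z^d$ with $0<|n|\le24q_m$ and $|\zeta|\le m$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main2}]
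We use $\psi(r)=\log(9+1/r)$ throughout.

Suppose first that $\beta=0$. Take an infinite set $\mathcal J$ of positive integers with lower density $\alpha/d$ and upper density $\gamma/d$. Let $\nu$ be the law of $\sum_{j\in\mathcal J}\varepsilon_j2^{-j}$, where the $\varepsilon_j$ are independent and uniform on $\{0,1\}^d$. Its lower and upper local dimensions are $\alpha$ and $\gamma$ at every point of its support. The same is true of the measure $\mu$ from Theorem \ref{main1}, and this gives the Hausdorff and packing dimensions. The spectrum of $\mu$ is lacunary, so $\dim_F\mu=0$ by Lemma \ref{illw.lem}.

Now let $\beta>0$ and take $\nu$ from Proposition \ref{nu.prop}. Fix $0<\kappa<\beta'<\beta$ and $\sigma,N,f$. For large $m$, take $k=d$, $q=q_m$, $H=\{0\}$, $n\omega=K_mn$ and $\sigma_0=\sigma$. Define $u_{il}$ by \eqref{u.def}, with no other frequencies, and use the norm
\[
\|u\|:=\sum_n|\hat u(n)|\br{K_mn}^{d/2},
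\]
for which $\|P_D\|=1$. We have $\hat u_{il}(0)=0$, and $F_iF_l\sigma$ is $\nu$ times a fixed trigonometric polynomial. So (c) gives $\|u_{il}\|\le CK_m^{-3d/2}$, with $C$ independent of $m$. Lemma \ref{exact.lem} then yields $\sigma'=(1+G)\sigma$ with
\[
|\widehat{\sigma'}(\xi)-\hat\sigma(\xi)|\le C\sum_{l,n}|\hat G_l(n)|\br{\xi-K_mn}^{-\beta'/2}\le CK_m^{-3d/2}\br{\xi}^{-\beta'/2}.
\]
For large $m$ we have $q_m^d\ge R_m^{\beta'}$, so Lemma \ref{sign.lem} with $T=N+4dR_m$ gives
\[
|\widehat{\sigma^+}(\xi)-\widehat{\sigma'}(\xi)|\le C\sqrt{\log(2+|\xi|)}\,\max(R_m,|\xi|)^{-\beta'/2}.
\]
For large $m$ this is a two-sided step with $\|Z\|_2^2\ge2^{-d}$ that satisfies \eqref{decay.step}.

Apply Theorem \ref{general.tm} with $\kappa_p\uparrow\beta$. Then $\dim_F\mu\ge\beta$ by \eqref{decay.limit}. Different steps use different $m$, and each adds at most $2^dR_m^\beta$ frequencies, all of norm at least $R_m$. Hence $\sum_{\lambda\in\Lambda}\br{\lambda}^{-\kappa}<\infty$ for all $\kappa>\beta$, and $\dim_F\mu=\beta$ by Lemma \ref{illw.lem}.

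By \eqref{ball1}, for dyadic $r$,
\[
\int\mu(B(x,r))\,d\mu(x)\le C\sum_Q\mu(Q)^2\le C\psi(r)^2\sum_Q\nu(Q)^2 .
\]
So (b), Markov's inequality and the Borel--Cantelli lemma show that, $\mu$-almost everywhere, the lower local dimension of $\mu$ is at least $\alpha$ and the upper one is at least $\gamma$. Thus $\dim_H\mu\ge\alpha$ and $\dim_P\mu\ge\gamma$, and (a) gives the reverse inequalities for $E=\supp\mu$.
\end{proof}

A general measure has no property like (c). It may also have heavy balls, and the multi-dimensional progression $n\omega$ has to be chosen at random. Theorem \ref{main3}(i) follows from Theorem \ref{general.tm}, \eqref{decay.limit} and the next proposition, with $\kappa_p\uparrow\frac23\dim_F\nu$. The passage to a random subgroup in its proof is modelled on an argument for linear hashing of Alon, Dietzfelbinger, Miltersen, Petrank and Tardos \cite{ADMPT}.

\begin{prop}\label{twothirds.prop}
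Let $0<\kappa<\frac23\dim_F\nu$. There is $c>0$ such that for all $\sigma,N,f$ there is an $(N,f)$-step from $\sigma$ with $\|Z\|_2^2\ge c$ that satisfies \eqref{decay.step}.
\end{prop}

\begin{proof}
Fix $\beta$ with $3\kappa/2<\beta<\dim_F\nu$, so that $\beta<d$, and put $\epsilon:=\beta/3-\kappa/2$. For a large prime $q$ let
\[
R:=q^{3k/(2\beta)},\qquad\tau:=q^{-k/4},\qquad\text{so that}\qquad\tau^2=q^kR^{-\beta}=R^{-\beta/3}.
\]
Here $k>20$ is fixed so large that $q^{3+d}\le R^{\epsilon/2}$. It does not depend on $\sigma,N,f$, and we shall get $c=2^{-k}$. Constants implied by $\lesssim$ are independent of $q$ and $\xi$. For each fixed trigonometric polynomial $F$ we have $|\widehat{F\sigma}(\xi)|\lesssim\br{\xi}^{-\beta/2}$.

\smallskip
{\em 1. The frequencies.} Choose $\omega_1,\ldots,\omega_k$ independently and uniformly in $\Z^d\cap[1,R]^d$. For $n\ne0$, the vector $n\omega$ takes each value with probability at most $\lfloor R\rfloor^{-d}$. Since $\beta<d$, the expectation of $\br{n\omega}^{-\beta}$ is $\lesssim R^{-\beta}$. We fix a choice with
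\begin{equation}\label{omega.est}
\sum_{0<|n|\le48q}\br{n\omega}^{-\beta}\lesssim\tau^2 .
\end{equation}

\smallskip
{\em 2. Removal of heavy cells.} Let $\rho:=\Phi_*\sigma$, so that $\hat\rho(n)=\hat\sigma(n\omega)$. Partition $\T^k$ into the cells $Q_j:=j/q+[-\frac1{2q},\frac1{2q})^k$, $j\in\F_q^k$, and put $v_j:=q^k(\phi*\rho)(j/q)$. Then $\rho(Q_j)\lesssim q^{-k}v_j$. Each residue class modulo $q$ contains at most $2^k$ frequencies of $\phi$, so Parseval's identity on $\F_q^k$ and \eqref{omega.est} give $\sum_j|v_j-1|^2\lesssim q^k\tau^2$. Call $Q_j$ {\em heavy} if $v_j>2$. Then
\begin{equation}\label{heavy}
\sum_{Q_j\ \text{heavy}}v_j^2\lesssim q^k\tau^2 .
\end{equation}
Let $Y_0$ be the union of the heavy cells, and let $Y_t:=Y_0+[-t/q,t/q]^k$ for $t=1,2$. These sets are unions of cells. By \eqref{heavy}, both the Lebesgue measure and the $\rho$-measure of $Y_2$ are $\lesssim\tau^2$.

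Let $J\ge0$ be a trigonometric polynomial of degree $\lesssim q^{1+1/k}$ and integral $1$, whose integral outside $[-1/q,1/q]^k$ is at most $q^{-k}$. For large $q$ one may take a multiple of $\prod_i(\sin\pi my_i/\sin\pi y_i)^{2k^2+2}$ with $m=\lceil q^{1+1/k}\rceil$. Put
\[
b:=(1-q^{-k})\,J*\mathbf 1_{Y_1},\qquad\sigma_0:=(1-b\circ\Phi)\sigma .
\]
Then $0\le b<1$ everywhere, $1-b\le2q^{-k}$ on $Y_0$, and $b\le q^{-k}$ outside $Y_2$. Treating heavy cells and the other cells separately, we get
\begin{equation}\label{b.est}
\|b\|_2^2+\int b\,d\rho\lesssim\tau^2,\qquad
\max_j\int_{Q_j}(1-b)\,d\rho\lesssim q^{-k},\qquad
q^k\sum_j\Big(\int_{Q_j}b\,d\rho\Big)^2\lesssim\tau^2 .
\end{equation}

\smallskip
{\em 3. The subgroup.} Let $V$ be the product de la Vall\'ee Poussin kernel of degree at most $48q$ with $\hat V(n)=1$ for $|n|\le24q$. It satisfies $|V(y)|\lesssim\prod_iq(1+q\,\mathrm{dist}(y_i,\Z))^{-2}$. Consequently, for every signed measure $\varrho$ on $\T^k$,
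\[
\|V*\varrho\|_\infty\lesssim q^k\max_j|\varrho|(Q_j),\qquad\|V*\varrho\|_2^2\lesssim q^k\sum_j|\varrho|(Q_j)^2 .
\]
Define
\[
U_{il}:=V*\Phi_*(F_iF_l\sigma_0)-\delta_{il}.
\]
The second estimate in \eqref{b.est} gives $\|U_{il}\|_\infty\le C_0$, with $C_0$ independent of $q$. Also $\|U_{il}\|_2\lesssim\tau$. To see this, split $\sigma_0=\sigma-(b\circ\Phi)\sigma$, and use \eqref{omega.est} for the first part and the third estimate in \eqref{b.est} for the second.

Put $g(j):=C_0^{-1}\max_{i,l}\sup_{Q_j}|U_{il}|\in[0,1]$. Since $U_{il}$ is reproduced by a de la Vall\'ee Poussin kernel of degree $96q$, the mean $\bar g$ of $g$ on $\F_q^k$ satisfies $\bar g\lesssim\sum_{i,l}\|U_{il}\|_1\lesssim\tau$.

Let $M:\F_q^5\to\F_q^k$ be a uniformly random linear map. For $j\in\F_q^k$ put
\[
X_j:=q^{-5}\sum_{t\in\F_q^5}g(j+Mt),\qquad
X_j':=q^{-25}\sum_{t_1,\ldots,t_5}\ \prod_{i=1}^5g(j+Mt_i),
\]
where the last sum is over linearly independent $t_1,\ldots,t_5\in\F_q^5$. A proper subspace of $\F_q^5$ has density at most $1/q$, so $X_j'\ge(X_j-1/q)_+^5$. The vectors $Mt_i$ are independent and uniform, so the expectation of $X_j'$ is at most $\bar g^5$. Hence $X_j>2/q$ has probability at most
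\[
(q\bar g)^5\lesssim q^{5-5k/4}=o(q^{-k}).
\]
We fix $M$ with $X_j\le2/q$ for all $j$. Let $H$ be its image, and define $S$ and $D$ by \eqref{SD.def}. The polynomials
\[
u_{il}(y):=\frac1{\#H}\sum_{h\in H}U_{il}(y+h/q)
\]
satisfy \eqref{u.def}, $\|u_{il}\|_\infty\lesssim1/q$ and $\|u_{il}\|_2\lesssim\tau$. The projection $P_D$ is the average over $H$ followed by convolution with a product Dirichlet kernel, so its norm on $L^\infty$ is $\lesssim(\log q)^k$. For large $q$, Lemma \ref{exact.lem} therefore applies with the supremum norm. We obtain
\[
\sigma'=w\sigma,\qquad w:=(1+G)(1-b\circ\Phi),
\]
which satisfies requirement (ii) of a step. By \eqref{G.est}, \eqref{u.def} and \eqref{b.est},
\begin{equation}\label{G.est2}
\|G_l\|_2\lesssim\tau,\qquad|\hat G_l(0)|\lesssim\tau^2,\qquad|\hat G_l(n)|\lesssim\tau^2+\br{n\omega}^{-\beta/2}\quad(n\in D,\ n\ne0).
\end{equation}

\smallskip
{\em 4. The Fourier transform of $\sigma'$.} By \eqref{b.est}, the total variation of $\sigma'-\sigma-G\sigma$ is $\lesssim\tau^2$. Moreover,
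\[
|\widehat{G\sigma}(\xi)|\lesssim\sum_l\sum_{n\in D}|\hat G_l(n)|\br{\xi-n\omega}^{-\beta/2}.
\]
Let $n^*\in D$ minimize $|\xi-n\omega|$. Then $|\xi-n\omega|\ge|(n-n^*)\omega|/2$ for all $n\in D$. So the terms with $n\ne n^*$ contribute $\lesssim\tau^2$, by the Cauchy--Schwarz inequality, \eqref{omega.est} and \eqref{G.est2}. If $n^*\ne0$, then $\br{n^*\omega}^{-\beta/2}\br{\xi-n^*\omega}^{-\beta/2}\lesssim\min(\tau,\br{\xi}^{-\beta/2})$. It follows that
\begin{equation}\label{low}
|\widehat{\sigma'}(\xi)-\hat\sigma(\xi)|\lesssim R^{-\beta/3}+\tau^{1/3}\br{\xi}^{-\beta/3},\qquad\xi\in\Z^d.
\end{equation}

For large $\xi$ we write $w-1=\sum_lF_l\cdot(\tilde G_l\circ\Phi)$, where $\tilde G_l:=(1-b)G_l-\delta_{l1}b$. Each $\tilde G_l$ has degree $\lesssim q^{1+1/k}$ and $\|\tilde G_l\|_2\lesssim\tau$. So the sum of the moduli of the coefficients of $w$ is $\lesssim q^{(k+1)/2}\tau=q^{1/2}R^{\beta/6}$. Put $T:=q^2R$. For large $q$ the degree of $w$ is at most $T/2$, and therefore
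\begin{equation}\label{high}
|\widehat{\sigma'}(\xi)|+|\hat\sigma(\xi)|\lesssim q^{1/2}R^{\beta/6}|\xi|^{-\beta/2}\le q^{1/2}|\xi|^{-\beta/3},\qquad|\xi|\ge T.
\end{equation}

\smallskip
{\em 5. Conclusion.} Choose $Z$ by Lemma \ref{sign.lem}, noting that $\#H\le q^5$ and $q^{-k/2}=R^{-\beta/3}$. Put $R_\xi:=\max(R,\br{\xi})$. If $|\xi|<2T$, then $R^{-\beta/3}\lesssim q^dR_\xi^{-\beta/3}$. Using \eqref{low} for $|\xi|<2T$ and \eqref{high} for $|\xi|\ge2T$, we get
\[
|\widehat{\sigma^+}(\xi)-\hat\sigma(\xi)|\lesssim\tau^{1/3}\br{\xi}^{-\beta/3}+q^{3+d}R_\xi^{-\beta/3}\log R_\xi
\le\big(\tau^{1/3}+R_\xi^{-\epsilon/2}\log R_\xi\big)\br{\xi}^{-\kappa/2}.
\]
The factor in parentheses tends to zero uniformly in $\xi$ as $q\to\infty$. This proves \eqref{decay.step}.
\end{proof}

It remains to prove that $2/3$ is optimal. We use a Salem set that has very few points near some lattice at every scale. It is constructed in the appendix.

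\begin{prop}\label{set.prop}
For $0<\beta\le d$ there is a compact set $E\subset\R^d$ with $\dim_FE=\dim_HE=\beta$ and the following property. For every large $R=2^j$ there is $z\in\R^d$ such that, with $K:=R^{1-\beta/(3d)}$, the set
\[
E_R:=E\cap\big(z+K^{-1}\Z^d+[-1/R,1/R]^d\big)
\]
is covered by at most $CR^{\beta/3}$ cubes of side $4d/R$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main3}{\rm(ii)}]
Let $E$ be this set. Suppose that a probability measure $\mu$ on $E$ has a Fourier frame $\Lambda$, and that $2\beta/3<\kappa<\dim_F\mu$. Fix a smooth $\varphi\ge0$ with integral $1$ and support in $[-1,1]^d$. By Poisson summation,
\[
\sum_{n\in\Z^d}\varphi\big(R(x-z-n/K)\big)=\Big(\frac KR\Big)^d\sum_{n\in\Z^d}\hat\varphi\Big(\frac{Kn}R\Big)e_{Kn}(x-z).
\]
The left side is bounded uniformly in $R$ and vanishes on $E\setminus E_R$. Integrating against $\mu$ and using $(K/R)^d=R^{-\beta/3}$, we get
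\[
C\mu(E_R)\ge R^{-\beta/3}-C\Big(\frac KR\Big)^d\sum_{n\ne0}\Big|\hat\varphi\Big(\frac{Kn}R\Big)\Big|\,|Kn|^{-\kappa/2}\ge R^{-\beta/3}-C'R^{-\kappa/2}.
\]
Since $\kappa/2>\beta/3$, for every large $R=2^j$ some cube $Q$ of side $4d/R$ has $\mu(Q)\ge cR^{-2\beta/3}$.

We finish with a counting argument of Shi \cite{Shi}, as used by Li and Liu \cite{LL}. For $|\lambda|\le c'R$ we have $|\widehat{\mathbf 1_Q\mu}(\lambda)|\ge\mu(Q)/2$. So the upper frame inequality for $\mathbf 1_Q$ gives
\[
\#\{\lambda\in\Lambda:\ |\lambda|\le c'R\}\le C/\mu(Q)\le C'R^{2\beta/3}.
\]
Thus $\sum_{\lambda\in\Lambda}\br{\lambda}^{-\kappa}<\infty$, contrary to Lemma \ref{illw.lem}.
\end{proof}

We remark that Theorem \ref{main3} identifies the worst case only. Some sets lose nothing, by Theorem \ref{main2}, and we do not determine the best Fourier dimension of a spectral measure on a particular set such as the sphere.

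\appendix

\section{\bf Cantor sets with prescribed Fourier coefficients}

In this appendix we prove Propositions \ref{nu.prop} and \ref{set.prop}. We refine and thin out a measure scale by scale, as in the random construction of Salem sets by {\L}aba and Pramanik \cite{LP}. As in \cite{LSX,FWZ}, convolution powers of a box provide enough decay in high dimensions.

To keep some Fourier coefficients exactly, we use the partial coloring lemma of Lovett and Meka \cite{LM}: {\em if $v_1,\ldots,v_m\in\R^a$ and $c_1,\ldots,c_m\ge0$ satisfy $\sum_ie^{-c_i^2/16}\le a/16$, then there is $y\in[-1,1]^a$ with $|y\cdot v_i|\le c_i\|v_i\|_2$ for all $i$, and with at least $a/2$ coordinates equal to $\pm1$.} Their statement has coordinates within an arbitrary $\delta>0$ of $\pm1$, and this form follows by compactness.

\begin{lemm}\label{thin.lem}
Let $j\ge1$ and let $\pi$ be a positive measure of mass $\|\pi\|$ on $2^{-j}\Z^d\cap[0,1)^d$. Let $\Xi\subset\Z^d$ contain $0$ and meet at most $n$ residue classes modulo $2^j$. Then there is a positive measure $\pi'$, carried by at most $96n$ atoms of $\pi$, such that
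\[
\widehat{\pi'}=\hat\pi\ \text{ on }\Xi,\qquad|\widehat{\pi'}-\hat\pi|\le C\|\pi\|\sqrt{j/n}\ \text{ on }\Z^d .
\]
\end{lemm}

\begin{proof}
Suppose that $\pi$ has $a>96n$ atoms. Let $x_l$ run over the $\lceil a/2\rceil$ lightest ones, whose masses $m_l$ are at most $2\|\pi\|/a$. Apply the partial coloring lemma to the real and imaginary parts of the vectors $(m_l\overline{e_\xi(x_l)})_l$, with $\xi$ taken modulo $2^j$. We use the threshold $0$ for the classes that meet $\Xi$ and the threshold $4\sqrt{\log2^{jd+1}}$ for the others. This is allowed, since $2n+1\le a/32$.

After replacing $y$ by $-y$ if necessary, at least $a/8$ coordinates of $y$ equal $-1$. Replace $m_l$ by $(1+y_l)m_l$. The new measure has at most $7a/8$ atoms and the same Fourier coefficients on $\Xi$, hence the same mass. The other coefficients change by at most $C\|\pi\|\sqrt{j/a}$. We repeat this until at most $96n$ atoms remain, and sum the geometric series of errors.
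\end{proof}

Let $\vartheta_j$ be the $4d$-fold convolution power of normalized Lebesgue measure on $[0,2^{-j}]^d$. Its support is $[0,4d2^{-j}]^d$, and $|\hat\vartheta_j(\xi)|\le C\min(1,2^j/|\xi|)^{4d}$. Moreover $\vartheta_{j-1}=\varpi_j*\vartheta_j$ for a probability measure $\varpi_j$ on $2^{-j}\Z^d$.

Fix $j_0$ with $4d2^{-j_0}\le1/2$, and let $\pi_{j_0}$ be the unit mass at $(1/4,\ldots,1/4)$. For $j>j_0$ put $\tilde\pi_j:=\pi_{j-1}*\varpi_j$. In both proofs below we choose a probability measure $\pi_j$ with
\begin{equation}\label{thin}
\supp\pi_j\subset\supp\tilde\pi_j,\qquad\#\supp\pi_j\le Cj^{d+1}2^{jt_j},\qquad\sup_{\Z^d}|\widehat{\pi_j}-\widehat{\tilde\pi_j}|\le C\sqrt j\,2^{-jt_j/2},
\end{equation}
where $t_j$ takes one or two values in $(0,d]$. The measures $\nu_j:=\pi_j*\vartheta_j$ have decreasing supports in $[1/4,3/4]^d$, and $\nu_j-\nu_{j-1}=(\pi_j-\tilde\pi_j)*\vartheta_j$. So they converge weakly to a probability measure $\nu$ with
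\begin{equation}\label{nu.decay}
|\hat\nu(\xi)|\le C\sum_{j\ge j_0}\sqrt j\,2^{-jt_j/2}\min(1,2^j/|\xi|)^{4d},\qquad\xi\in\Z^d.
\end{equation}
Any set of terms of this sum with $t_j\ge t$ contributes at most $C\br{\xi}^{-t/2}\log(2+|\xi|)$. For every $j$, the support $E$ of $\nu$ is covered by the cubes $x+[0,4d2^{-j}]^d$, $x\in\supp\pi_j$. Hence
\begin{equation}\label{nu.dim}
\dim_F\nu\ge\min_jt_j,\qquad\dim_HE\le\liminf_jt_j,\qquad\dim_PE\le\limsup_jt_j .
\end{equation}

\begin{proof}[Proof of Proposition \ref{nu.prop}]
For $\ell!\le j<(\ell+1)!$, put $t_j=\gamma$ if $\ell$ is even and $t_j=\alpha$ if $\ell$ is odd. Let
\[
\Omega_m:=\{K_mn+\zeta:\ 0<|n|\le24q_m,\ |\zeta|\le m\},\qquad\Xi_j:=\{0\}\cup\bigcup_{K_m\le4^j}\Omega_m .
\]
Since $K_m\ge2^{2^m/m}$, only indices $m\le Cj$ occur in $\Xi_j$. The vectors $K_mn$ occupy at most
\[
\min\big(49q_m,\ \max(1,2^j/K_m)\big)^d\le C2^{j\beta}
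\]
classes modulo $2^j$. Here we used $q_m^d\le R_m^\beta$, which for $2^j\le R_m$ gives $(2^j/K_m)^d=q_m^d(2^j/R_m)^d\le2^{j\beta}$. Thus $\Xi_j$ meets at most $Cj^{d+1}2^{j\beta}$ classes. Lemma \ref{thin.lem} with $n=Cj^{d+1}2^{jt_j}$ gives $\pi_j$ satisfying \eqref{thin}, and $\hat\nu_j=\hat\nu_{j-1}$ on $\Xi_j$. Now (a) follows from \eqref{nu.dim}.

For (c), let $m$ be large and let $j$ be the largest integer with $4^j<K_m$. For $\xi=K_mn+\zeta\in\Omega_m$,
\[
|\hat\nu(\xi)|=|\hat\nu_j(\xi)|\le|\hat\vartheta_j(\xi)|\le C\big(K_m^{1/2}/|K_mn|\big)^{4d}\le C|K_mn|^{-2d}.
\]

For (b), comparison with a Fej\'er kernel gives $\sum_Q\nu(Q)^2\le Cr^d\sum_{|\xi|\le1/r}|\hat\nu(\xi)|^2$, where $\xi\in\Z^d$. This is at most $r^{\alpha-o(1)}$ by \eqref{nu.decay}. Now let $\ell$ be even and $r=2^{-\ell!\lfloor\sqrt\ell\rfloor}$. We split \eqref{nu.decay} into three parts and estimate their $\ell^2$ norms on $|\xi|\le1/r$.
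\begin{itemize}
\item The terms with $j<\ell!$ have norm at most $C2^{d\ell!/2}=r^{-o(1)}$.
\item The terms with $\ell!\le j<(\ell+1)!$ have norm at most $r^{(\gamma-d)/2-o(1)}$.
\item The remaining terms have norm at most $Cr^{-d/2}2^{-\alpha(\ell+1)!/3}=o(1)$.
\end{itemize}
So $\sum_Q\nu(Q)^2\le r^{\gamma-o(1)}$ along this sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{set.prop}]
Take $t_j=\beta$ for all $j$. With $R=2^j$ and $K=R^{1-\beta/(3d)}$, let
\[
I:=z+K^{-1}\Z^d+[-5d/R,5d/R]^d .
\]
By averaging over $z$, we can choose $z$ so that $\tilde\pi_j(I)\le(10dK/R)^d=CR^{-\beta/3}$. Apply Lemma \ref{thin.lem} with $\Xi=\{0\}$ twice: to the restriction of $\tilde\pi_j$ to $I$ with $n=R^{\beta/3}$, and to the rest of $\tilde\pi_j$ with $n=R^\beta$. Let $\pi_j$ be the sum of the two resulting measures. The total error is at most
\[
C\sqrt j\,\big(R^{-\beta/3}R^{-\beta/6}+R^{-\beta/2}\big)=2C\sqrt j\,R^{-\beta/2},
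\]
so \eqref{thin} holds. By \eqref{nu.dim}, $E=\supp\nu$ is a Salem set of dimension $\beta$. Finally, if a cube $x+[0,4d/R]^d$ meets $E_R$, then $x\in I$, and $\pi_j$ has at most $96R^{\beta/3}$ atoms in $I$.
\end{proof}

\end{document}
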